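# Two Phases Suffice: Finite-Memory Subgame-Perfect Equilibria in Discounted-Sum and Energy Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every multiplayer turn-based discounted-sum game, deterministic or stochastic, and every multiplayer energy game has an exact subgame-perfect equilibrium that is pure and uses finite memory. After any history, the players follow one positional strategy profile for finitely many steps, and a second one forever. The equilibrium can be written with polynomially many bits. In deterministic games with discount factor $\lambda$, its number of memory states is polynomial in the size of the game and in $1/(1-\lambda)$. Neither the second phase nor a polynomial dependence on $1/(1-\lambda)$ can be avoided.

## 1 Introduction

To reason about a system of rational agents, one needs a notion of rationality that programs can meet. In sequential games the standard notion is the *subgame-perfect equilibrium* (SPE): after every history, no player gains by changing her strategy. The standard model of a program is the Mealy machine. Do the agents always have a subgame-perfect behavior that a Mealy machine can implement?

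Brice, Raskin and van den Bogaard [7] give algorithms that check whether a given Mealy machine is an SPE, and study the verification of a system against all the SPEs of its environment. Two of their five classes of games resist the second task. In *energy games*, verification is undecidable, and some payoffs are reached only by SPEs with infinite memory. In *discounted-sum games*, it is at least as hard as the target discounted-sum problem, whose decidability is open (see also [5]).

SPEs exist in both classes [15, 16]. But the existence proofs are infinitary, and give no finite description of an equilibrium. To our knowledge, it was not known in either class whether every game has an SPE that the checking algorithms could take as input, nor whether any algorithm could produce an exact pure SPE.

### 1.1 Contributions

We answer both questions positively. A *two-phase plan* follows one positional profile for $k$ steps and another one forever. A *two-phase code* starts with a positional profile, and assigns to each edge the two-phase plan that begins when a player deviates along that edge.

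**Main theorem.** *Every discounted-sum game, with or without chance vertices, and every energy game has a pure SPE given by a two-phase code. That code can be written with polynomially many bits, and can be computed from the game.*

The proof rests on one construction (Theorem 4). From any positional profile $\tau$, we build credible threats that end in $\tau$, until they sustain some positional profile $f(\tau)$. Nothing yet sustains $\tau$ itself. But $f$ maps a finite set to itself, so it has a cycle, along which each profile is sustained by threats ending in the previous one.

This gives the result for all continuous prefix-monotone payoffs (Theorem 5). For discounted sums, we then bound the memory from above (Theorem 6) and from below (Proposition 7), and give a polynomial-time approximation scheme (Theorem 8). Energy objectives need further arguments, because a player may profit from infinitely many deviations when no single one helps. The equilibrium we obtain never tracks an energy level, and works for all initial levels at once (Theorems 9 and 13).

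| Class | Previously known | Here |
|---|---|---|
| Discounted-sum | pure SPE with unrestricted memory; finite-memory Nash equilibrium | pure SPE with $\mathrm{poly}(N,\frac1{1-\lambda})$ states |
| Stochastic discounted-sum | pure SPE with unrestricted memory; randomized stationary SPE | pure SPE with $2^{\mathrm{poly}(N)}$ states |
| Energy | pure SPE with unrestricted memory; finite-memory Nash equilibrium | pure SPE with $2^{\mathrm{poly}(N)}$ states |

*Table 1: Equilibria guaranteed to exist in a game of size $N$.*

These results construct one SPE. They do not settle the decidability of rational verification in discounted-sum games, which concerns all SPEs.

### 1.2 Related works

Finite-memory SPEs exist for $\omega$-regular objectives, by Ummels [22], and for quantitative reachability, by Brihaye, Bruyère, Meunier and Raskin [8]. Bruyère, Le Roux, Pauly and Raskin [10] obtain finite-memory *weak* SPEs for prefix-independent payoffs. Alluwaym, Main and Schewe [4] obtain randomized stationary SPEs for several qualitative objectives. None of these results covers discounted sums or energy. For such objectives, finite memory was known to suffice for Nash equilibria [9, 7, 20]. In discounted repeated games, Kalai and Stanford [19] approximate SPEs by finite automata.

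Discounted stochastic games have randomized stationary equilibria [13]. Zinkevich, Greenwald and Littman [23] show that turn-based games may have no pure stationary one. They propose cyclic equilibria instead, and find them in a subclass of games. Stationary equilibria of turn-based games are PPAD-hard even to approximate [18, 11], and Hansen and Nie [17] give three-player games whose only stationary equilibrium is irrational. Our equilibria use no randomization, and have rational payoffs in every subgame.

Several tools are borrowed. Describing an SPE by finitely many punishments is due to Abreu [2], who also used two-phase punishments in symmetric repeated oligopolies [1]. Our rounds use a restricted form of the self-generation operator of [3]. For energy games, we adapt Ummels' pruning argument [22] and the game of proposals and deviations of [14, 6]. Our example is a discounted version of a game of Solan and Vieille [21], with the rewards used in [7].

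### 1.3 Structure of the paper

Section 2 gives the definitions, and Section 3 the general construction. Sections 4 and 5 apply it to discounted-sum games and to energy games. Section 6 returns to rational verification. The proofs of the quantitative upper bounds are in the appendices.

## 2 Background

### 2.1 Games and equilibria

A game $\mathcal G$ is played from an initial vertex on a finite directed graph $(V,E)$ without dead ends. Each of finitely many players $i$ controls a set $V_i$ of vertices, and has a payoff function $\mu_i$ on *plays*, which are infinite paths. A strategy of player $i$ chooses a successor after each history ending in $V_i$. All strategies are pure.

A strategy profile is an SPE if, after every history, no player can increase her payoff by changing her own strategy. It has *finite memory* if a deterministic Mealy machine that reads the history outputs its choices.

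A *move* is an edge leaving a controlled vertex, and $E_v$ is the set of moves leaving $v$.

### 2.2 Classes of games

Each player has a reward function $r_i:E\to\mathbb Q$. We write $r_i(g)$ for the total reward of a finite path $g$, and $N$ for the bit size of the game. We let $R\ge1$ bound the absolute values of the rewards.

In a **discounted-sum game**, $\mu_i(\pi)=\sum_n\lambda^n r_i(\pi_n\pi_{n+1})$, where $\lambda\in(0,1)$ is rational. We put $h=1/(1-\lambda)$. In this class only, we also allow *chance vertices*, whose successor is drawn from a fixed rational distribution. Payoffs are then expectations.

In an **energy game**, player $i$ wins $\pi$ (payoff $1$) if her *level* $r_i(\pi_{\le n})$ is nonnegative for every $n$, and loses it (payoff $0$) otherwise. One may also add an initial level to these sums.

A payoff function is *prefix-monotone* if, for plays $\pi,\pi'$ with the same first vertex, $\mu_i(\pi)\le\mu_i(\pi')$ implies $\mu_i(g\pi)\le\mu_i(g\pi')$ whenever $g\pi$ is a play. Discounted sums and quantitative reachability payoffs are continuous and prefix-monotone.

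We use two classical facts.

**One-shot deviation principle [15].** If $\mu_i$ is continuous, and in no subgame can player $i$ gain by changing only her first move, then she has no profitable deviation in any subgame.

**Positional determinacy [12].** Consider a finite weighted graph without dead ends, shared between two players Max and Min. There are a partition of its vertices into $V^+$ and $V^-$, and positional strategies $\alpha$ for Max and $\beta$ for Min, such that:

- plays from $V^+$ compatible with $\alpha$ stay in $V^+$ and contain only nonnegative cycles;
- plays from $V^-$ compatible with $\beta$ stay in $V^-$ and contain only negative cycles.

### 2.3 Plans and codes

Let $\Sigma$ be the finite set of *positional profiles*, which choose one successor for each controlled vertex.

**Definition 1 (Plans).** A *plan* is a sequence $p=p_0p_1\dots\in\Sigma^\omega$. To follow it is to use the profile $p_n$ at step $n$. Without chance vertices, following $p$ from $w$ generates a play $\langle p\rangle_w$. A *two-phase plan* is a plan $\sigma^k\tau^\omega$, with $\sigma,\tau\in\Sigma$ and $k\in\mathbb N$. We call $k$ its *length*.

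We give $\Sigma^\omega$ the product topology. Since $\sigma^k\tau^\omega$ tends to $\sigma^\omega$, the two-phase plans form finitely many convergent sequences together with their limits. They are therefore a compact set.

**Definition 2 (Codes).** A *two-phase code* consists of an initial plan of length $0$, and a two-phase plan $p^e$ for each move $e$. It defines the following strategy profile. The players follow the plan in force, which is at first the initial plan. When a player takes a move $e=vw$ other than the prescribed one, the plan $p^e$ comes into force at $w$. The *length* of the code is the greatest length of its plans.

A Mealy machine implements a code by remembering the last vertex and the remaining part of the plan in force. For a code of length $K$, this takes $O(|V||E|(K+1))$ states. The code itself can be written with $\mathrm{poly}(N,\log(K+2))$ bits.

## 3 General construction

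An *evaluation* is a family of upper semicontinuous functions $q_e:\Sigma^\omega\to[-\infty,+\infty)$, one for each move $e$. In the applications, $q_e(p)$ is the worth, to the player who moves, of taking $e$ and then following $p$.

For a controlled vertex $v$, a plan $p$ and a nonempty set $S$ of plans, put
$$\mathrm{val}_v(p)=q_{v\,p_0(v)}(p_{\ge1}),\qquad \theta_S(v)=\max_{e\in E_v}\ \inf_{p'\in S}q_e(p').$$
The first quantity is the worth of obeying $p$ at $v$. The second is the worth of the best move when punishments are taken from $S$.

### 3.1 Rounds

Fix $\tau\in\Sigma$. We define an increasing sequence of sets of plans, indexed by ordinals:

- $S_\tau^0=\{\tau^\omega\}$;
- $S_\tau^{\xi+1}$ is obtained from $S_\tau^\xi$ by adding every plan $\sigma^{k+1}\tau^\omega$ such that $\sigma^k\tau^\omega\in S_\tau^\xi$ and
$$\mathrm{val}_v(\sigma^{k+1}\tau^\omega)\ge\theta_{S_\tau^\xi}(v)\quad\text{for every controlled }v;\tag{1}$$
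- at limit ordinals we take unions.

The sequence stabilizes at a set $S_\tau$, the *round* of $\tau$. The *rank* of $p\in S_\tau$ is the least $\xi$ with $p\in S_\tau^\xi$. Every plan other than $\tau^\omega$ has a successor rank. The set $S_\tau$ is closed under suffixes, and taking a suffix does not increase the rank.

Write $\theta_\tau$ for $\theta_{S_\tau}$. Let $H_\tau$ be the subgraph that keeps, at each controlled vertex $v$, the moves attaining the maximum in $\theta_\tau(v)$.

**Lemma 3.** *If $\sigma\in\Sigma$ uses only moves of $H_\tau$, then $\mathrm{val}_v(\sigma^\omega)\ge\theta_\tau(v)$ for every controlled $v$.*

*Proof.* Suppose that $\sigma^k\tau^\omega\in S_\tau$, as is the case for $k=0$. For each controlled $v$,
$$\mathrm{val}_v(\sigma^{k+1}\tau^\omega)=q_{v\sigma(v)}(\sigma^k\tau^\omega)\ \ge\ \inf_{p\in S_\tau}q_{v\sigma(v)}(p)=\theta_\tau(v).$$
Since the sequence has stabilized, $\sigma^{k+1}\tau^\omega\in S_\tau$. The inequality therefore holds for all $k$. Upper semicontinuity gives $q_{v\sigma(v)}(\sigma^\omega)\ge\theta_\tau(v)$. ∎

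### 3.2 Closing the cycle

For each $\tau$, choose any profile $f(\tau)$ that uses only moves of $H_\tau$. Let $C\subseteq\Sigma$ be a cycle of $f$. For $\tau\in C$, let $\tau^-$ be its predecessor in $C$, so that $f(\tau^-)=\tau$. Define
$$\theta(v)=\min_{\tau\in C}\theta_\tau(v).$$
Let $X$ be the set of two-phase plans $p$ such that $\mathrm{val}_v(p_{\ge n})\ge\theta(v)$ for all $n$ and all controlled $v$.

**Theorem 4.** *The set $X$ is compact and closed under suffixes. Moreover:*

1. *if $\tau\in C$ and $\sigma$ uses only moves of $H_\tau$, then $\sigma^\omega\in X$;*
2. *if $\tau\in C$, then $S_\tau\subseteq X$;*
3. *if $e\in E_v$, then $\inf_{p\in X}q_e(p)\le\theta(v)$.*

*Proof.* The inequalities defining $X$ are closed conditions, by upper semicontinuity, so $X$ is compact. Closure under suffixes is immediate. Item 1 follows from Lemma 3.

For item 2, we have $\mathrm{val}_v(\tau^\omega)\ge\theta_{\tau^-}(v)\ge\theta(v)$ by Lemma 3. A plan $p\in S_\tau$ of rank $\xi+1$ satisfies $\mathrm{val}_v(p)\ge\theta_{S_\tau^\xi}(v)\ge\theta_\tau(v)\ge\theta(v)$ by (1). Since $S_\tau$ is closed under suffixes, it is included in $X$.

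For item 3, item 2 gives $\inf_Xq_e\le\inf_{S_\tau}q_e\le\theta_\tau(v)$ for every $\tau\in C$. ∎

## 4 Discounted-sum games

### 4.1 Existence

**Theorem 5.** *The following games have an SPE given by a two-phase code:*

- *discounted-sum games, with or without chance vertices;*
- *games without chance vertices whose payoff functions are continuous and prefix-monotone.*

*Proof.* For $v\in V_i$, let $q_{vw}(p)$ be the (expected) payoff of player $i$ when the play starts at $v$, moves to $w$, and then follows $p$. This function of $p$ is continuous. Apply Theorem 4.

Take $\tau^\omega$ as initial plan, for some $\tau\in C$. For each move $e$, let $p^e$ minimize $q_e$ on the nonempty compact set $X$. If $e\in E_v$, then $q_e(p^e)\le\theta(v)$. Every suffix of a plan of the code belongs to $X$, and so
$$\mathrm{val}_v(p)\ \ge\ q_e(p^e)\quad\text{for every such suffix }p,\text{ every controlled }v\text{ and every }e\in E_v.\tag{2}$$

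Consider a history ending at $v\in V_i$, with remaining plan $p$. Counted from $v$, player $i$ gets $\mathrm{val}_v(p)$ if she obeys. She gets $q_e(p^e)$ if she deviates along $e$ and obeys afterwards. Adding the history preserves inequality (2): in the first class it acts as an increasing affine map, and in the second we use prefix-monotonicity. The one-shot deviation principle concludes. ∎

The same proof allows real rewards and a different real discount factor for each player.

**Example.** Alice controls $a$, the initial vertex, and Bob controls $b$. The rewards (Alice, Bob) are:

| Edges | $ab,\ ba$ | $ac,\ cc$ | $bd,\ dd$ |
|---|---|---|---|
| Rewards | $(0,3)$ | $(1,1)$ | $(2,2)$ |

Multiply the payoffs by $1-\lambda$. A play that takes $j$ edges of the cycle $aba$ and then exits gives $(\lambda^j,\,3-2\lambda^j)$ if it exits to $c$, and $(2\lambda^j,\,3-\lambda^j)$ if it exits to $d$. A play that never exits gives $(0,3)$.

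Let $\lambda>1/2$. Let $\sigma$ be the profile where nobody exits, $\tau_1$ the one where only Bob exits, and $\tau_2$ the one where both do. Punish the move $ab$ by $\sigma^k\tau_1^\omega$, with the least $k$ such that $q_{ab}(\sigma^k\tau_1^\omega)\le1$. Use $\tau_2^\omega$ for all the other plans. This code satisfies (2). A threat ending in $\tau_1$ makes Alice obey $\tau_2$, and the threat $\tau_2^\omega$ makes Bob obey $\tau_1$.

### 4.2 Memory bounds

Theorem 5 uses compactness, but a bound can be recovered afterwards. A code has few plans, so there is a wide gap somewhere among their lengths. The plans above the gap can be replaced by their limits. The error is then smaller than any nonzero difference between the two sides of (2), so (2) still holds exactly.

**Theorem 6 (App. A).** *Every discounted-sum game has a two-phase code that satisfies (2) and has length at most $2^{\mathrm{poly}(N)}$. Without chance vertices, the length can be bounded by $\mathrm{poly}(N,h)$.*

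Condition (2) can be checked in time polynomial in $N$ and in the length of the code. An exact pure SPE can therefore be found in exponential time, by enumerating codes. For deterministic games with $h$ polynomially bounded, finding one is a total search problem in NP. We do not know whether it can be done in polynomial time.

**Proposition 7.** *In the example, every Mealy machine that implements an SPE has at least $h/4$ states. If $\lambda^2>1/2$, no code of length $0$ is an SPE.*

*Proof.* Consider an SPE in which, after every history ending at $a$ or $b$, the outcome either never exits or exits after at most $n$ cycle edges. Suppose that $\lambda^{n+1}>1/2$.

Every such outcome exits, since otherwise Alice would exit and get $1$ instead of $0$. No outcome from $b$ exits to $c$, since Bob would get at most $3-2\lambda^n<2$. So Alice always gets at least $2\lambda^{n+1}>1$ by moving to $b$, and she never exits. Bob can then get $3$ by never exiting, which is a profitable deviation. Hence $\lambda^{n+1}\le1/2$.

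For a code of length $0$ we can take $n=1$. For a machine with $m$ states we can take $n=2m-1$, because no pair of a state and a vertex can repeat before an exit. Then $1-2m/h\le\lambda^{2m}\le1/2$, so $m\ge h/4$. ∎

### 4.3 Approximation

Truncating a discounted game says nothing about incentives after the truncation date. The next result bounds the gain from deviating in every subgame, with payoffs *counted from the start of that subgame*.

**Theorem 8 (App. B).** *Given a discounted-sum game, possibly with chance vertices, and $\varepsilon>0$, one can compute in time polynomial in $N$, $h$ and $R/\varepsilon$ a two-phase code under which no deviation gains more than $\varepsilon$ in any subgame.*

For stationary strategies, the corresponding problem is PPAD-hard with two players and constant $\lambda$ and $\varepsilon$ [11, 17].

## 5 Energy games

**Theorem 9.** *Every energy game has a two-phase code that is an SPE for all initial energy levels simultaneously.*

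The one-shot deviation principle fails here. We first show that the plans of $X$ can punish even a player who deviates infinitely often. We then make the choice of punishments positional.

### 5.1 The evaluation

Scale the rewards to integers. The *credit* of a play for player $i$ is
$$\mathrm{cr}_i(\pi)=\sup_n\big(-r_i(\pi_{\le n})\big)\in\mathbb N\cup\{\infty\},$$
and similarly for finite paths. A path is *feasible from level $\ell$* if its credit is at most $\ell$. We refine the credit by
$$u_i(\pi)=\inf_n\Big(r_i(\pi_{\le n})-\frac1{n+2}\Big).$$
If the credit is infinite, then $u_i(\pi)=-\infty$. If it equals $c$, and the deficit $c$ is first reached at time $T$, then $u_i(\pi)=-c-\frac1{T+2}$. This function has three properties.

- **(U1)** It is upper semicontinuous. For $\ell\in\mathbb N$, we have $\mathrm{cr}_i(\pi)>\ell$ if and only if $u_i(\pi)<-\ell-1$.
- **(U2)** It is prefix-monotone.
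- **(U3)** On every nonempty set of plays, its infimum is either $-\infty$ or attained.

For (U1), note that $u_i$ is an infimum of continuous functions. For (U2), the terms of the infimum are ordered as the pairs $(r_i(\pi_{\le n}),n)$ are ordered lexicographically, and adding a prefix translates these pairs. For (U3), if the credits are bounded, take the greatest $c$ and then the least $T$.

For $v\in V_i$, put $q_{vw}(p)=u_i(v\langle p\rangle_w)$. This is an evaluation, and $\mathrm{val}_v(p)=u_i(\langle p\rangle_v)$.

### 5.2 Choosing the cycle

**Lemma 10.** *For each $\tau\in\Sigma$, there are profiles $f(\tau)$ and $\rho_\tau^i$ (one for each player $i$), using only moves of $H_\tau$, with the following property. If $v\in V_i$ and $\mathrm{cr}_i(\langle f(\tau)^\omega\rangle_v)=\infty$, then every play of $\mathcal G$ from $v$ in which the other players follow $\rho_\tau^i$ has infinite credit for $i$.*

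*Proof.* Consider the subgraphs with vertex set $V$ and no dead end. Call one *safe* if, for every player $i$ and every $v\in V_i$, it contains all of $E_v$, or no cycle that is negative for $i$ is reachable from $v$ in it.

The graph $H_\tau$ is safe. Indeed, if $\theta_\tau(v)=-\infty$, it contains all of $E_v$. Otherwise, a negative cycle reachable from $v$ would give a positional profile $\sigma$ in $H_\tau$ with $\mathrm{val}_v(\sigma^\omega)=-\infty$, contrary to Lemma 3.

Let $H$ be a minimal safe subgraph of $H_\tau$, and let $f(\tau)$ be any profile in $H$. Fix $i$, and apply positional determinacy to $H$, with weights $r_i$ and with $i$ as Max against all the other players.

At the vertices of $V_i\cap V^+$, delete the moves not chosen by $\alpha$. No negative cycle is then reachable from $V^+$, so the resulting graph is safe. By minimality, nothing was deleted. Thus $V^-$ is exactly the set of vertices from which a negative cycle is reachable in $H$. It contains the vertex $v$ of the statement.

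By safety, the vertices of $V_i\cap V^-$ keep all their moves in $H$. Hence every play of $\mathcal G$ from $V^-$ that is compatible with $\beta$ is a play of $H$. It has only negative cycles, and so infinite credit. Let $\rho_\tau^i$ be any profile in $H$ that extends $\beta$. ∎

We apply Section 3.2 to this map $f$, and obtain $C$, $\theta$ and $X$.

### 5.3 The punishment game

Fix a player $i$, whose index we omit, and a set $Z$ of plans. The *punishment game with $Z$* is played as follows.

At the current vertex $w$, *Punisher* proposes a plan $p\in Z$. Player $i$ may accept, and the play then continues with $\langle p\rangle_w$. She may instead *interrupt*: she picks a prefix of $\langle p\rangle_w$ that ends at some $v'\in V_i$, and any move $v'w'$. The game then resumes from $w'$.

This process builds a play of $\mathcal G$. Punisher *wins from $(w,\ell)$* if he can ensure that this play is not feasible from level $\ell$. He wins trivially if $\ell<0$.

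**Lemma 11.** *Let $v\in V_i$ and $\ell\in\mathbb N$ satisfy $\theta(v)<-\ell-1$. For every move $vw$, Punisher wins from $(w,\ell+r(vw))$ with $X$.*

*Proof.* We count the edge $vw$ as part of the play, and must make its credit exceed $\ell$. Let $\pi^n$ be the play from $v$ obtained if player $i$ accepts proposal number $n$. Put $B=\ell+|V|R$.

Choose $\tau\in C$ with $\theta_\tau(v)=\theta(v)$. Punisher first proposes a plan of $S_\tau$ on which $q_{vw}$ is less than $-\ell-1$. Thus $\mathrm{cr}(\pi^0)>\ell$.

Suppose that proposal $n$ was taken from $S_\tau$, for some $\tau\in C$, and is interrupted at $v'$ by the move $e$. Let $p\in S_\tau$ be the remaining plan at $v'$, and let $\chi=\langle p\rangle_{v'}$. Punisher answers as follows.

**(a)** If $p=\tau^\omega$ and $\mathrm{cr}(\chi)=\infty$, he proposes $(\rho^i_{\tau^-})^\omega$ from now on. This plan is in $X$ by Theorem 4, and he wins by Lemma 10.

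**(b)** Otherwise, let $S'=S_\tau^\xi$ if $p$ has rank $\xi+1$, and $S'=S_{\tau^-}$ if $p=\tau^\omega$. By (1) or by Lemma 3, we have $\inf_{S'}q_e\le u(\chi)$.

- If $u(\chi)$ is finite, he proposes $p'\in S'$ with $q_e(p')\le u(\chi)$, which exists by (U3). Then $u(\pi^{n+1})\le u(\pi^n)$ by (U2).
- If $u(\chi)=-\infty$, the infimum is $-\infty$. He proposes $p'\in S'$ such that $\mathrm{cr}(\pi^{n+1})>B$.

Assume that case (a) never occurs. Then $\mathrm{cr}(\pi^n)>\ell$ for all $n$, so Punisher wins if a proposal is accepted. Moreover,
$$\mathrm{cr}(\pi^n)>B\quad\text{implies}\quad\mathrm{cr}(\pi^{n+1})>B.\tag{3}$$

Suppose that player $i$ interrupts forever, and that the resulting play $\pi^\infty$ has credit at most $\ell$. The rank of the proposals decreases strictly at each interruption with $p\ne\tau^\omega$. Hence $p=\tau^\omega$ at infinitely many interruptions. At each of them, $\pi^n$ is a prefix of $\pi^\infty$ followed by a positional play of finite credit. Such a positional play has credit at most $|V|R$, so $\mathrm{cr}(\pi^n)\le B$.

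By (3), we get $\mathrm{cr}(\pi^n)\le B$ for all $n$. So $u(\chi)$ is always finite, and the sequence $u(\pi^n)$ is nonincreasing and bounded. By (U3) it is eventually constant, equal to $-c-\frac1{T+2}$ with $c>\ell$. For large $n$, the plays $\pi^n$ and $\pi^\infty$ agree up to time $T$. Hence $r(\pi^\infty_{\le T})=-c<-\ell$, a contradiction. ∎

This strategy may use infinitely many plans, and it depends on the level. The next lemma removes both defects.

**Lemma 12.** *There are plans $p^{i,w}\in X$, one for each vertex $w$, such that always proposing $p^{i,w}$ at $w$ wins from every pair of a vertex and a level from which Punisher wins with $X$.*

*Proof.* **Finitely many plans suffice.** Say that $p'$ is *harsher* than $p$ at $w$ if, for every level $\ell$:

- if $\langle p'\rangle_w$ is feasible from $\ell$, then so is $\langle p\rangle_w$;
- for every prefix $g'$ of $\langle p'\rangle_w$ that is feasible from $\ell$, some prefix $g$ of $\langle p\rangle_w$ is feasible from $\ell$, has the same last vertex, and satisfies $r(g)\ge r(g')$.

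Punisher still wins if he replaces his proposals by harsher ones. Indeed, he can run his original strategy on a fictitious play, which stays at the same vertex with at least the same level. If the real play is feasible, so is the fictitious one.

Fix $\sigma$, $\tau$ and $w$. Let $P$ be the length of the cycle on which $\langle\sigma^\omega\rangle_w$ ends, and let $k\ge|V|$.

- **(H1)** If that cycle is negative, then $\sigma^\omega$ is harsher than $\sigma^k\tau^\omega$ at $w$. Its play is never feasible. Given $g'$, take for $g$ the prefix of $g'$ that ends at the first visit to its last vertex.
- **(H2)** If that cycle is nonnegative, then $\sigma^k\tau^\omega$ is harsher than $\sigma^{k+jP}\tau^\omega$ at $w$, for all $j\ge0$. The second play inserts, at time $k$, further copies of the cycle just traversed. The levels in these copies are at least those in the original copy, and later levels are not lowered.

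Sort the plans $\sigma^k\tau^\omega\in X$ with $k\ge|V|$ according to $k$ modulo $P$. In case (H2), keep the shortest plan of each class. In case (H1), keep the whole class if it is finite. If it is infinite, keep $\sigma^\omega$, which is in $X$ because $X$ is closed. Do this for all $\sigma,\tau,w$, and add the plans of $X$ of length less than $|V|$. We obtain a finite set $Z\subseteq X$ with which Punisher wins wherever he wins with $X$.

**One positional strategy suffices.** The punishment game with $Z$ is played on a finite weighted graph. Punisher's positions are the vertices. Player $i$'s positions are the pairs of a vertex and a suffix of a plan of $Z$. We recall the standard argument that one positional strategy works for all levels.

Apply positional determinacy, with Punisher as Min. On $V^-$ he plays $\beta$, which wins from every level. For a position $s\in V^+$, let $c(s)\in\mathbb N$ be the least level from which he does not win. If $c(s)\ge1$, then by König's lemma he can make the level negative from $(s,c(s)-1)$ within a least number $t(s)$ of moves. If he controls $s$, let him play there the first move of such a fastest strategy.

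Start from a level below $c(s)$. Consider a move from $s$ to $s'\in V^+$, of weight $r$, that is compatible with this strategy and keeps the level nonnegative. Punisher wins from $(s',c(s)-1+r)$ within $t(s)-1$ moves. Hence $c(s')\ge c(s)+r$, and equality implies $t(s')<t(s)$.

Along such moves, the difference between $c$ and the level is therefore positive, nondecreasing and bounded, and $t$ decreases whenever that difference is unchanged. So eventually the level becomes negative or the play enters $V^-$. ∎

### 5.4 The equilibrium

*Proof of Theorem 9.* Take $\tau^\omega$ as initial plan, for some $\tau\in C$, and put $p^{vw}=p^{i,w}$ for $v\in V_i$. The *plays of the code* are the initial play and the plays $\langle p^{vw}\rangle_w$.

For $v\in V_i$, consider the plays that start with a move $vw$ and continue as a play of the punishment game against the strategy of Lemma 12. Let $d(v)\in\mathbb N\cup\{\infty\}$ be their least credit for $i$. We claim that
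$$\mathrm{cr}_i(\chi)\le d(v)\quad\text{for every suffix }\chi\text{ of a play of the code that starts at }v\in V_i.\tag{4}$$
Indeed, $\chi=\langle p\rangle_v$ for some $p\in X$. If $\mathrm{cr}_i(\chi)>\ell$ with $\ell\in\mathbb N$, then $\theta(v)\le u_i(\chi)<-\ell-1$. Lemmas 11 and 12 then give $d(v)>\ell$.

Now take any initial levels, any subgame, and a deviation by which player $i$ wins. Suppose that it first leaves the prescribed play at $v$, where her level is $\ell$. Then $\ell\ge d(v)$. By (4), the rest of the prescribed play is feasible from $\ell$, so she wins without deviating. ∎

**Theorem 13 (App. C).** *In Theorem 9, the length of the code can be bounded by $2^{\mathrm{poly}(N)}$.*

Whether a deterministic Mealy machine is an SPE of an energy game is decidable [7]. Enumerating codes therefore finds one. Together with Theorem 6, this proves the main theorem.

## 6 Finite-memory rational responses

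In rational verification, a player called Leader commits to a strategy. A *subgame-perfect response* is a profile of the other players under which none of them has a profitable deviation after any history compatible with Leader's strategy. As observed in [7], a strategy that has no response passes verification vacuously. In our two classes this cannot happen, even if the other players are restricted to finite memory.

**Corollary 14.** *In discounted-sum games and in energy games, every finite-memory strategy of Leader has a finite-memory subgame-perfect response, which can be computed.*

*Proof.* Take the product of the graph with Leader's machine, and keep only the prescribed move at Leader's vertices. This is a game of the same class. Its histories correspond to the histories compatible with Leader's strategy. Apply the main theorem to it, and add the state of Leader's machine to the memory. ∎

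## References

1. D. Abreu. Extremal equilibria of oligopolistic supergames. *J. Econom. Theory* 39, 1986.
2. D. Abreu. On the theory of infinitely repeated games with discounting. *Econometrica* 56, 1988.
3. D. Abreu, D. Pearce, E. Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58, 1990.
4. M. Alluwaym, J. C. A. Main, S. Schewe. Simple Nash equilibria for qualitative multiplayer games. MFCS 2026.
5. L. Brice. *Equilibria in Multiplayer Graph Games: An Algorithmic Study*. PhD thesis, arXiv:2605.19954.
6. L. Brice, J.-F. Raskin, M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. CONCUR 2021.
7. L. Brice, J.-F. Raskin, M. van den Bogaard. Rational verification and checking for Nash and subgame-perfect equilibria in graph games. arXiv:2301.12913.
8. T. Brihaye, V. Bruyère, N. Meunier, J.-F. Raskin. Weak subgame perfect equilibria and their application to quantitative reachability. CSL 2015.
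9. T. Brihaye, J. De Pril, S. Schewe. Multiplayer cost games with simple Nash equilibria. LFCS 2013.
10. V. Bruyère, S. Le Roux, A. Pauly, J.-F. Raskin. On the existence of weak subgame perfect equilibria. arXiv:1612.01402.
11. C. Daskalakis, N. Golowich, K. Zhang. The complexity of Markov equilibrium in stochastic games. COLT 2023.
12. A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *Int. J. Game Theory* 8, 1979. See also H. Björklund, S. Sandberg, S. Vorobyov, Memoryless determinacy of parity and mean payoff games: a simple proof, *Theoret. Comput. Sci.* 310, 2004.
13. A. M. Fink. Equilibrium in a stochastic $n$-person game. *J. Sci. Hiroshima Univ.* 28, 1964.
14. J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Math. Oper. Res.* 42, 2017.
15. D. Fudenberg, D. Levine. Subgame-perfect equilibria of finite- and infinite-horizon games. *J. Econom. Theory* 31, 1983.
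16. E. Grädel, M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In *New Perspectives on Games and Interaction*, 2008.
17. K. A. Hansen, X. Nie. On the complexity of stationary Nash equilibria in discounted perfect information stochastic games. arXiv:2510.11550.
18. Y. Jin, V. Muthukumar, A. Sidford. The complexity of infinite-horizon general-sum stochastic games. ITCS 2023.
19. E. Kalai, W. Stanford. Finite rationality and interpersonal complexity in repeated games. *Econometrica* 56, 1988.
20. S. Le Roux, A. Pauly. Extending finite memory determinacy to multiplayer games. arXiv:1602.08912.
21. E. Solan, N. Vieille. Deterministic multi-player Dynkin games. *J. Math. Econom.* 39, 2003.
22. M. Ummels. Rational behaviour and strategy construction in infinite multiplayer games. FSTTCS 2006.
23. M. Zinkevich, A. Greenwald, M. L. Littman. Cyclic equilibria in Markov games. NIPS 2005.

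## A Proof of Theorem 6

Put $M=Rh$. We have $|q_e|\le M$. If two plans agree on their first $k$ letters, their values under $q_e$ differ by at most $2M\lambda^k$. Note also that $\lambda^h\le1/2$ and $h\le2^N$.

A *value of order $K$* is a number $q_e(p)$, where $p$ is a two-phase plan of length at most $K$. Suppose that to each $K$ we associate $K'>K$ such that
$$\text{distinct values of order }K\text{ differ by more than }4M\lambda^{K'}.\tag{5}$$

**Shortening the code.** Take a code that satisfies (2). Put $K_0=0$ and $K_{j+1}=K_j'$. Among the $|E|+1$ intervals $(K_j,K_{j+1}]$ with $0\le j\le|E|$, one contains the length of no plan of the code. Call it $(K,K']$. Replace each plan $\sigma^k\tau^\omega$ with $k>K'$ by $\sigma^\omega$, and write $\hat p^e$ for the new plans. The new code has length at most $K\le K_{|E|}$.

Each suffix $\hat p$ of a new plan agrees with some suffix $p$ of an old plan on its first $K'+1$ letters. For $e\in E_v$, we get
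$$\mathrm{val}_v(\hat p)\ \ge\ \mathrm{val}_v(p)-2M\lambda^{K'}\ \ge\ q_e(p^e)-2M\lambda^{K'}\ \ge\ q_e(\hat p^e)-4M\lambda^{K'}.$$
Both $\mathrm{val}_v(\hat p)$ and $q_e(\hat p^e)$ are values of order $K$. By (5), the new code satisfies (2). It remains to choose $K'$.

**With chance vertices.** Fix a player, and let $y(p)$ be the vector of her payoffs under $p$, indexed by the starting vertex. Then $y(\sigma p)=r_\sigma+\lambda P_\sigma y(p)$, where $r_\sigma$ and $P_\sigma$ are the expected rewards and the transition matrix of $\sigma$.

By Cramer's rule, the entries of $y(\tau^\omega)$ have a common denominator at most $2^{\mathrm{poly}(N)}$. Each further step multiplies it by at most $2^{\mathrm{poly}(N)}$. So distinct values of order $K$ differ by at least $2^{-(K+1)\mathrm{poly}(N)}$, and $K'=(K+1)\lceil h\rceil\,\mathrm{poly}(N)$ satisfies (5). This gives $K_{|E|}\le2^{\mathrm{poly}(N)}$.

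**Without chance vertices.** If $z$ is the vertex reached from $w$ after $k$ steps of $\sigma$, then
$$q_{vw}(\sigma^k\tau^\omega)=q_{vw}(\sigma^\omega)+\lambda^{k+1}\big(y_z(\tau^\omega)-y_z(\sigma^\omega)\big).$$
A difference of two values of order $K$ therefore has the form $s/D$, where
$$s=A_0+A_1\lambda^k+A_2\lambda^m,\qquad 0\le k\le m\le K,$$
and $A_0,A_1,A_2,D$ are integers of absolute value at most some $L=2^{\mathrm{poly}(N)}$.

Let $b$ be the denominator of $\lambda$. Choose integers $G_1\le G_2$, bounded by $\mathrm{poly}(N,h)$, such that $2L\lambda^{G_1}\le\frac12$ and $L\lambda^{G_2}\le\frac12b^{-G_1}$. We claim that $s\ne0$ implies $|s|\ge\frac12\lambda^Kb^{-G_2}$.

First suppose that $A_0\ne0$ and $A_0+A_1\lambda^k\ne0$. Then $|s|\ge\frac12b^{-G_2}$, by the following cases:

- if $k\ge G_1$, then $|s|\ge\frac12$;
- if $m<G_2$, then $s$ is a nonzero multiple of $b^{-G_2}$;
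- if $k<G_1$ and $m\ge G_2$, then $|s|\ge b^{-G_1}-\frac12b^{-G_1}$.

If $A_0+A_1\lambda^k=0$, then $|s|=|A_2|\lambda^m\ge\lambda^K$. Finally, if $A_0=0$ and $A_1\ne0$, the first case applies to $s/\lambda^k=A_1+A_2\lambda^{m-k}$. This proves the claim.

Hence $K'=K+\mathrm{poly}(N,h)$ satisfies (5), and $K_{|E|}\le\mathrm{poly}(N,h)$. ∎

## B Proof of Theorem 8

Put $M=Rh$ and $\delta=\varepsilon/(3h)$, and let $K$ be the least integer with $2M\lambda^K\le\delta$.

**An approximate round from $\tau$.** We keep a plan $p^e$ for each move $e$, initially $\tau^\omega$, and write $x(e)=q_e(p^e)$. We repeat the following steps.

1. Choose a profile $\sigma$ that takes, at each controlled vertex, a move maximizing $x$.
2. Find the least $k\le K$ such that $q_e(\sigma^k\tau^\omega)<x(e)-\delta$ for some move $e$.
3. If there is one, replace $p^e$ by $\sigma^k\tau^\omega$. Otherwise, stop and output $\sigma$.

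Each replacement lowers a coordinate of $x$ by more than $\delta$, so there are at most $2M|E|/\delta$ of them. Let $\bar x$ be the final vector, and let $e\in E_v$.

When a plan $\sigma^k\tau^\omega$ is recorded, the minimality of $k$ gives, for $1\le j\le k$,
$$\mathrm{val}_v(\sigma^j\tau^\omega)\ \ge\ x(v\sigma(v))-\delta\ \ge\ \bar x(e)-\delta.\tag{6}$$
The output $\sigma$ satisfies
$$\mathrm{val}_v(\sigma^\omega)\ \ge\ q_{v\sigma(v)}(\sigma^K\tau^\omega)-\delta\ \ge\ \bar x(e)-2\delta.\tag{7}$$

**Chaining rounds.** Let $T=\lfloor2M|E|/\delta\rfloor+1$, and take any $\tau_0$. For $s=0,\dots,T$, run the round from $\tau_s$. Call its final vector $x_s$ and its output $\tau_{s+1}$.

Put $z_t(e)=\min_{t\le s\le T}x_s(e)$. These numbers lie in $[-M,M]$ and are nondecreasing in $t$. Hence some $t<T$ satisfies $z_{t+1}\le z_t+\delta$ in every coordinate.

Take $\tau_{t+1}^\omega$ as initial plan. For each move $e$, take a plan $p^e$ from a round $s>t$ with $q_e(p^e)=z_{t+1}(e)$. A suffix $p$ of a plan from round $s$ is covered by (6) for round $s$, or by (7) for round $s-1\ge t$. In both cases,
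$$\mathrm{val}_v(p)\ \ge\ z_t(e)-2\delta\ \ge\ q_e(p^e)-3\delta\qquad\text{for all }e\in E_v.$$

So a single deviation gains at most $3\delta$. Let $\Gamma\le2M$ be the supremum of the gains of all deviations in all subgames. Splitting a deviation into its first step and the rest gives $\Gamma\le3\delta+\lambda\Gamma$. Therefore $\Gamma\le3\delta h=\varepsilon$.

The numbers $K$, $T$ and $M/\delta$ are polynomial in $N$, $h$ and $R/\varepsilon$. Each value is computed exactly in polynomial time by the formulas of Appendix A. ∎

## C Proof of Theorem 13

We shorten the code of Theorem 9 while preserving (4), which is all that the last step of its proof uses. For $K\in\mathbb N$, put
$$B=(|V|+1)(K+2|V|+1)R,\qquad K'=|V|\,(B+2|V|R+4).$$
As in Appendix A, iterating $K\mapsto K'$ gives an interval $(K,K']$ that contains the length of no plan of the code, with $K'\le2^{\mathrm{poly}(N)}$.

Consider a plan $p^{i,w}=\sigma^k\tau^\omega$ of the code with $k>K'$, and the cycle of $\langle\sigma^\omega\rangle_w$, of length $P$.

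- If the cycle is negative for $i$, replace the plan by $\sigma^\omega$.
- Otherwise, replace $k$ by an integer in $(K'-|V|,K']$ that is congruent to $k$ modulo $P$.

By (H1) and (H2), the new plans are harsher at $w$. So the function $d'$ of the new code satisfies $d'\ge d$.

**Finite values of $d'$ are at most $B$.** Once Punisher's proposals are fixed, player $i$ moves alone in a finite graph. If $d'(v)$ is finite, she can follow a simple lasso whose cycle is nonnegative. The credit of that lasso is attained on a simple path, which meets at most $|V|$ proposals.

In each proposal, the first phase costs at most $KR$ if the plan has length at most $K$. Otherwise it costs at most $|V|R$, because its cycle is then nonnegative. The second phase and the leaving edge cost at most $(|V|+1)R$. Adding the initial edge gives $d'(v)\le B$.

**The new code satisfies (4).** Suffixes of old plays still satisfy (4), since $d'\ge d$. Let $\pi'$ be a new play that replaces $\pi$. Every suffix of $\pi'$ is either a suffix of $\pi$, or equal to $\pi'_{\ge t}$ for some $t<|V|$.

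So let $\chi'=\pi'_{\ge t}$ and $\chi=\pi_{\ge t}$, with $t<|V|$. Both start at the same vertex $v$, controlled by some player $j$. We may assume that $d'(v)$ is finite. Then
$$\mathrm{cr}_j(\chi)\le d(v)\le d'(v)\le B,$$
and it suffices to prove that $\mathrm{cr}_j(\chi')\le\mathrm{cr}_j(\chi)$.

The plays $\chi$ and $\chi'$ both follow $\sigma$ for more than $B+2|V|R$ full turns of the cycle. The edges of a $\sigma$-path outside its full turns have total weight between $-|V|R$ and $|V|R$. Since $\mathrm{cr}_j(\chi)\le B$, the cycle is nonnegative for $j$. There are three cases.

- The new plan is $\sigma^\omega$. Then the credit of $\chi'$ is attained within $|V|$ steps, on a prefix of $\chi$.
- The plan was shortened and the cycle has weight $0$ for $j$. Then the two credits are equal.
- The plan was shortened and the cycle is positive for $j$. Then $\chi'$ has gained more than $|V|R$ when its second phase begins. That phase is the same as in $\chi$, so it is a positional play of finite credit, which is at most $|V|R$. The credit of $\chi'$ is therefore attained in its first phase, which is a prefix of $\chi$.

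In each case $\mathrm{cr}_j(\chi')\le\mathrm{cr}_j(\chi)$. The new code satisfies (4) and has length at most $K'$. ∎
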